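\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\thetaot}{\ensuremath{\theta_{13}}}
\newcommand{\stheta}{\ensuremath{\sin^2 2\theta_{13}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kgy}{kton$\cdot$GW$\cdot$yr}
\renewcommand{\thefootnote}{\alph{footnote}}

\begin{document}

\begin{center}
{\large\bf Removing a Systematic Floor: the {\boldmath$\theta_{13}$} Angle from Counting Rates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A fixed linear combination of reactor antineutrino deficits at equally spaced baselines is shown
to equal \stheta\ exactly, in three-flavour vacuum oscillations and for any spectrum, efficiency
and energy response. With a stable source and energies known only to 10\%, its error is 0.7\% at
150 \kgy\ and falls as the inverse square root of the exposure. Under the same hypotheses no
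near/far comparison can guarantee better than 1.2\%. Layouts with three and six baselines are also
given, together with a second identity that needs no stable normalization.
\end{abstract}

\section{Introduction}

The angle \thetaot\ is now known to be large, $\stheta\simeq0.0865$ with a 2.5\% error~\cite{Fit}.
No running or approved experiment is expected to improve on this precision~\cite{Hostert}.

In 2009 Mezzetto~\cite{Mezzetto} forecast sensitivities of order $10^{-2}$ in \stheta, and pointed
to systematic errors as the limitation of the reactor technique. They still limit the proposals of
Tab.~\ref{tab:status}: the bottleneck is the spectral shape in~\cite{Zhang}, and the
reproducibility of the rate between reactor positions in~\cite{Hostert}. The SuperChooz
project~\cite{SuperChooz} also aims at the sub-percent level.

\begin{table}[h]
\centering
\caption{Measured and projected errors on \stheta. Exposures are in \kgy.}
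\label{tab:status}
\begin{tabular}{llc}
\hline
 & Error & Exposure\\
\hline
Daya Bay, gadolinium capture, measured \cite{DayaBay} & 2.8\% & \\
Global fit, measured \cite{Fit} & 2.5\% & \\
Reactor on a ship, two positions \cite{Kopp} & 0.003--0.004 (90\% CL) & 13.5\\
Movable reactor at JUNO \cite{Hostert} & 2.5\% & 24\\
Identical near and far detectors \cite{Zhang} & $\lesssim1\%$ & 50\\
Single detector with reference spectrum \cite{Zhang} & $\lesssim1\%$ & 150\\
\hline
\end{tabular}
\end{table}

All these analyses fold the oscillation probability with a model of the detector response, and
their errors are conditional on that model. The main result of this paper, Eqs.~\ref{eq:sumrule}
and~\ref{eq:v3}, is that the model can be dropped at a finite and explicit statistical cost. The
values of the other oscillation parameters can be dropped with it. To my knowledge this has not
been shown before. The result is analytical: no data are analysed, and the sensitivities refer to
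idealized layouts.

The hypotheses are stated first, followed by the sum rule and its error. Layouts with few baselines
come next, with the best accuracy they can guarantee. The normalization is then left free at every
baseline, and the last section compares the results with Tab.~\ref{tab:status}.

\section{Counting Rates}

Kopp et al.~\cite{Kopp} proposed to measure \thetaot\ with one detector and a reactor that moves
between two distances, and Hostert et al.~\cite{Hostert} have adapted the idea to JUNO. The same
arrangement is used here with more distances, called \emph{stops}. Either the source or the
detector can be the moving part.

With $A=\stheta$, $S=\cos^4\theta_{13}\sin^22\theta_{12}$ and $k_{ij}=|\Delta m^2_{ij}|/4E$, the
exact survival probability in vacuum is
\begin{equation}
P=1-A\left[\cos^2\theta_{12}\sin^2(k_{31}L)+\sin^2\theta_{12}\sin^2(k_{32}L)\right]-S\sin^2(k_{21}L).
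\label{eq:P}
\end{equation}
A \emph{window} is any fixed event selection, such as a bin of visible energy. Its count in a time
$t$ at distance $L$ is Poisson distributed with mean $tR(L)/L^2$, where
\begin{equation}
R(L)=\int P(L,E)\,d\rho(E)+BL^2 .
\label{eq:R}
\end{equation}
Here $B$ is the background rate. The positive measure $\rho$ is the product of the flux at unit
distance, the cross section, the number of protons, and the probability that an event of true
energy $E$ is selected. It therefore contains the energy scale, the nonlinearity and the
resolution. Both $\rho$ and $B$ are unknown. Three hypotheses are made:
\begin{itemize}
\item[(H1)] The true energies in each window lie in a known interval $[E_1,E_2]$.
\item[(H2)] The splittings lie in known ranges. For the numerical results,
$|\Delta m^2_{31}|$ and $|\Delta m^2_{32}|$ lie in $[2.37,2.57]\cdot10^{-3}$ eV$^2$ and
$0\le\Delta m^2_{21}\le7.7\cdot10^{-5}$ eV$^2$.
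\item[(H3)] $\rho$ and $B$ are the same at all the stops.
\end{itemize}
The ranges in (H2) cover both mass orderings at $3\sigma$~\cite{Fit}. In MeV/km they give
$3.00\le k_{3i}E\le3.26$ and $k_{21}E\le0.098$. Hypothesis (H3) is that of the ship scenario
of~\cite{Kopp}, and is weakened in Sec.~\ref{sec:norm}.

The stops are at $L_j=jd$. The unoscillated rate $R_0=R(0)$ comes from a near stop, whose finite
distance is treated in Sec.~\ref{sec:stat}. Define the deficits $D_j=1-R(L_j)/R_0$ and the phases
$\phi=kd$. For weights $w_j$, Eqs.~\ref{eq:P} and~\ref{eq:R} give
\begin{equation}
\sum_{j\ge1}w_jD_j=A\av{g}_{\rm atm}+S\av{g}_{\rm sol}-\frac{Bd^2}{R_0}\sum_{j\ge1}j^2w_j,
\qquad g(\phi)=\sum_{j\ge1}w_j\sin^2 j\phi ,
\label{eq:master}
\end{equation}
provided the series that appear converge absolutely. The averages are over $\rho/R_0$. The solar
one is taken at $\phi=k_{21}d$. The atmospheric one is taken at $k_{31}d$ and $k_{32}d$, with
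probabilities $\cos^2\theta_{12}$ and $\sin^2\theta_{12}$.

Combining data linearly to obtain a chosen kernel is the idea of Backus and Gilbert~\cite{BG},
applied to off-axis beams in nuPRISM~\cite{PRISM}. The kernel needed here equals one on all the
atmospheric phases and zero on all the solar ones.

\section{The Sum Rule}

It is familiar that $P$ averages to about $1-A/2$ between the two oscillation lengths. The gap
between the two frequencies allows this approximation to be replaced by an identity.

\subsection{Weights}

Let $\phi_s$ be the largest solar phase allowed by (H1) and (H2). Let $\phi_a$ be the smallest
distance of an allowed atmospheric phase from a multiple of $\pi$, and set $G=\phi_a-\phi_s$.
\emph{If $G>0$, then for every $\rho$, every $\theta_{12}$ and all the allowed splittings,}
\begin{equation}
\stheta=\sum_{j\ge1}w_jD_j,\qquad
w_j=\frac{4}{\pi j}\,\sin\!\big(j(\phi_s+\phi_a)\big)\,H(jG),
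\label{eq:sumrule}
\end{equation}
\emph{with $H=H_3$ if $B=0$, and with $H=H_5$ for any $B$, where}
\[
H_3(y)=\frac{3(\sin y-y\cos y)}{y^3},\qquad
H_5(y)=\frac{15\left[(3-y^2)\sin y-3y\cos y\right]}{y^5}.
\]

To prove it, let $u$ be one of the two profiles $u_3(x)=3x^2-2x^3$ and $u_5(x)=10x^3-15x^4+6x^5$.
Let $g$ be the even function of period $\pi$ that equals 0 on $[0,\phi_s]$, $u((\phi-\phi_s)/G)$ on
$[\phi_s,\phi_a]$, and 1 on $[\phi_a,\pi/2]$. It is continuously differentiable, so its cosine
series converges absolutely to it. Since $g(0)=0$, the series has the form $\sum w_j\sin^2j\phi$, with
\[
w_j=-\frac8\pi\int_0^{\pi/2}g\cos2j\phi\,d\phi
=\frac4{\pi j}\int_0^1u'(x)\sin(2j\phi_s+2jGx)\,dx .
\]
The derivatives $u_3'=6x(1-x)$ and $u_5'=30x^2(1-x)^2$ are symmetric about $x=1/2$. The last
integral is therefore $\sin(j(\phi_s+\phi_a))$ times $\int_0^1u'(x)\cos(jG(2x-1))\,dx=H(jG)$, which
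gives the stated weights. In Eq.~\ref{eq:master}, $\av{g}_{\rm atm}=1$ and $\av{g}_{\rm sol}=0$ by
construction. For $u_5$ the weights are $O(j^{-4})$, so the series can be differentiated twice.
Then $2\sum j^2w_j=g''(0)=0$ and the background drops out. This completes the proof.

The condition $G>0$ is mild. If the atmospheric wave numbers lie in $[a,b]$, the spacing
$d=\pi/(a+b)$ gives $\phi_a=ad$. Under (H2) this exceeds $\phi_s$ whenever $E_2/E_1\le30$. A single
window can thus hold the whole reactor spectrum, and total rates determine \thetaot\ with no energy
measurement at all. Narrower windows serve only to reduce the statistical error.\footnote{Small
violations of (H1), such as resolution tails, enter at second order. For $u_3$, a phase that leaves
its allowed range by $\delta\phi$ changes $g$ by at most $3(\delta\phi/G)^2$.}

In matter of constant density Eq.~\ref{eq:P} holds with the effective parameters, and the sum rule
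returns the average of the effective $A$. To first order this differs from $A$ by the fraction
$4\sqrt2G_Fn_eE\cos2\theta_{13}/|\Delta m^2_{31}|$. The correction is about 0.06\% at 4 MeV in
rock, with a sign set by the ordering.

\subsection{Statistical Error}
\label{sec:stat}

A time $\tau$ is shared among the stops $j\ge1$ in fractions $f_j$. From the count $n_j$ one forms
$\hat R_j=L_j^2n_j/(f_j\tau)$, which has mean $R(L_j)$ and variance $L_j^2R(L_j)/(f_j\tau)$. Since
$P\le1$,
\begin{equation}
{\rm Var}\sum_jw_j\hat R_j\le\frac{vR_0}{\tau},\qquad
v=\sum_j\frac{w_j^2L_j^2}{f_j}\left(1+\frac{L_j^2}{L_B^2}\right),
\label{eq:v}
\end{equation}
where $L_B=(R_0/B)^{1/2}$ is the distance at which the unoscillated signal equals the background.

Choose the schedule $f_j=6/(\pi j)^2$. Parseval's identity on $[0,\pi/2]$ gives
$\int g''^2=\pi\sum j^4w_j^2$ and, for $u_5$, $\int g'''^2=4\pi\sum j^6w_j^2$. Hence
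\[
v=\frac{\pi d^2}{6}\int_0^{\pi/2}\left(g''^2+\frac{d^2}{4L_B^2}\,g'''^2\right)d\phi ,
\]
where the second term is absent if $B=0$. On $[0,1]$ one has $\int u_3''^2=12$,
$\int u_5''^2=120/7$ and $\int u_5'''^2=720$. The two profiles therefore give
\begin{equation}
v_3=\frac{2\pi d^2}{G^3},\qquad
v_5=\frac{10}{7}\,v_3\left(1+\frac{21\,d^2}{2\,G^2L_B^2}\right).
\label{eq:v3}
\end{equation}
Both are finite, in spite of the $1/L^2$ loss at the distant stops.

For $B=0$ and this schedule, no exact set of weights has $v<v_3$. Indeed, exactness for every
$\rho$ and $\theta_{12}$ forces $g=0$ on $[0,\phi_s]$ and $g=1$ on an interval starting at
$\phi_a$. A finite $v$ makes $g'$ continuous, so $g'$ vanishes at both ends of the gap. With
$\bar\phi$ the midpoint of the gap, an integration by parts gives
$\int_{\phi_s}^{\phi_a}(\bar\phi-\phi)g''\,d\phi=1$. The Cauchy--Schwarz inequality then gives
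$\int g''^2\ge12/G^3$.

The near measurement is made at distances $\ell$ and $2\ell$, for times $2\tau_0/3$ and $\tau_0/3$,
with $\hat R_0=[4\hat R(\ell)-\hat R(2\ell)]/3$. The background cancels in the mean, and for
$\ell\ll L_B$ the variance is at most $4\ell^2R_0/\tau_0$. An error in $\hat R_0/R_0$ enters $A$
with the coefficient $W-A$, where $W=\sum w_j$. As $W$ is twice the mean of $g$ over a period,
$|W-A|\le2$. The identity $4\sin^2x-\sin^22x=4\sin^4x$ then limits the relative bias from
oscillations at the near stop to about $\frac83(k_{31}\ell)^4$. This is below 0.02\% for
$\ell=50$ m, the value used below, and is neglected.

Disjoint windows $c$ are combined with factors $\omega_c\propto1/v_c$:
\[
\hat A=\frac{\sum_c\omega_c\sum_jw_{cj}(\hat R_{c0}-\hat R_{cj})}{\sum_c\omega_c\hat R_{c0}} .
\]
By the sum rule, the numerator minus $A$ times the denominator has zero mean. Its variance is the
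sum of the far and near terms just computed. Let $N$ be the number of unoscillated events that the
whole run would give at 1 km, and $p_c$ the fraction of them in window $c$. With lengths in km and
$\tau/\tau_0=C_{\rm far}/C_{\rm near}$, to leading order in $1/N$,
\begin{equation}
\sigma(A)\le\frac{C_{\rm far}+C_{\rm near}}{\sqrt N},\quad
C_{\rm far}=\Big(\sum_c\frac{p_c}{v_c}\Big)^{-1/2},\quad
C_{\rm near}=2\ell\max_c|W_c-A|\,\frac{(\sum p_c\omega_c^2)^{1/2}}{\sum p_c\omega_c}.
\label{eq:sigma}
\end{equation}

The infinite sequence of stops is an idealization. Ending it at $j=n$ does not increase $v$, and
shifts Eq.~\ref{eq:sumrule} by at most $\sum_{j>n}|w_j|(1+L_j^2/L_B^2)$, which tends to zero. At
any exposure a finite, though possibly large, $n$ is therefore enough.

\subsection{Sensitivity}
\label{sec:sens}

A nominal spectrum is needed to forecast the error, although $\hat A$ does not use one. I take the
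$^{235}$U shape of~\cite{Vogel}, $E_ep_e\exp(-0.160E-0.0910E^2)$, where $E_e=E-1.293$ and $p_e$ are
the positron energy and momentum in MeV. With 206 MeV and $5.9\cdot10^{-43}$ cm$^2$ per fission,
12\% hydrogen by mass and full efficiency, $N=3.2\cdot10^5$ per \kgy. At 150 \kgy, each km of
$C_{\rm far}+C_{\rm near}$ then contributes 0.167\% to $\sigma(A)/A$.

Take $d=1.2$ km and narrow bins with nominal energies $E_c$ from 2 to 6.5 MeV. Assume only that the
true energy is within 10\% of $E_c$. Then (H2) gives
\[
G_c=\min\left(3.142/E_c,\ \pi-4.477/E_c\right).
\]

\begin{table}[h]
\centering
\caption{Sums over the spectrum, by the midpoint rule in steps of 0.5 MeV. The last two rows are
used in Sec.~\ref{sec:three}.}
\label{tab:bins}
\small
\begin{tabular}{l|ccccccccc|c}
\hline
$E_c$ (MeV)&2.25&2.75&3.25&3.75&4.25&4.75&5.25&5.75&6.25&Sum\\
\hline
$p$&.058&.110&.143&.154&.144&.121&.093&.066&.044&.93\\
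$G$&1.15&1.14&.97&.84&.74&.66&.60&.55&.50&\\
$pG^3$&.089&.164&.129&.091&.058&.035&.020&.011&.006&.60\\
\hline
$\hat s$&.99&.96&.84&.71&.60&.51&.43&.37&.32&\\
$pI$&.046&.085&.100&.092&.065&.033&.012&.004&.001&.44\\
\hline
\end{tabular}
\end{table}

From Tab.~\ref{tab:bins}, $\sum pG^3=0.60$ and $\sum pG^6=0.59$. For $B=0$ these give
$C_{\rm far}=3.88$ km and $C_{\rm near}\le0.26$ km, so that
\begin{equation}
\frac{\sigma(A)}{A}\simeq0.69\%\times
\left(\frac{150\ \mbox{\kgy}}{\mbox{exposure}}\right)^{1/2}.
\label{eq:sens}
\end{equation}
With an unknown background, $L_B=20$ km in each window and the profile $u_5$, one finds
$C_{\rm far}=4.74$ km and the coefficient becomes 0.83\%.

\section{Few Stops}

Kopp et al.~\cite{Kopp} found no significant gain from more than two baselines, with a response
known up to its energy scale. The conclusion changes when the response is unknown. The lower bounds
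of this section exhibit two values of $A$ with identical expected counts, so they hold for any
estimator and any exposure. They use $B=0$ and $\Delta m^2_{21}=0$, which the hypotheses allow.

\subsection{Near and Far}

\emph{With the 10\% windows of Sec.~\ref{sec:sens}, a near stop and one far stop at any distance
cannot guarantee a relative error below 1.2\%, even if $\Delta m^2_{31}$ is known.}

In each window the phase $kL$ covers an interval $[0.9x,1.1x]$. Let $\eta=\pi/20$. If $x\le\pi/2$,
the ratio $\sin(0.9x)/\sin x$ increases with $x$, because $x\cot x$ decreases. It is therefore at
most $\cos\eta$. If $x>\pi/2$, the interval contains $x\pm\eta$. A step of length $\eta$ towards
the nearest zero of the sine either reaches that zero or multiplies $|\sin x|$ by at most
$\cos\eta$. In both cases, by continuity, the window contains two energies at which the values of
$\sin^2kL$ are in the ratio $\kappa=\cos^2\eta$.

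Now put the events of every window at the first of its two energies, with amplitude $A$, or at the
second, with amplitude $\kappa A$. All the expected counts agree. Any estimate is off for one of
the two by at least the fraction $(1-\kappa)/(1+\kappa)=1.24\%$.

\subsection{Any Finite Number}

No finite layout is exact for a window with $E_1<E_2$. For distinct positive $L_1,\dots,L_n$, the
functions $1$ and $\sin^2kL_j$ are linearly independent on any interval of $k$. The convex set of
attainable vectors $(\av{\sin^2kL_j})_{j\le n}$ thus has an interior point, and contains a slightly
larger multiple of it. The two corresponding spectra give the same deficits with different values
of $A$.

For the stops $0,d,\dots,nd$ the floor can be found exactly. Suppose that $s=\sin^2\phi$ covers
$[s_-,s_+]$ in the window, with $s_->0$, and let $T_n$ be the Chebyshev polynomial. \emph{For
$B=\Delta m^2_{21}=0$, the smallest relative error that can be guaranteed from the window is}
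\begin{equation}
\epsilon_n=\frac1{T_n(z(0))},\qquad z(s)=\frac{s_++s_--2s}{s_+-s_-}.
\label{eq:cheb}
\end{equation}

The function $\sin^2j\phi$ is a polynomial $Q_j(s)$ of degree $j$ with $Q_j(0)=0$. The available
kernels are therefore all the polynomials of degree at most $n$ that vanish at $s=0$. The choice
$g=1-\epsilon_nT_n(z(s))$, which is Dolph's antenna pattern~\cite{Dolph}, has $|g-1|\le\epsilon_n$
in the window.

For the converse, let $s_0<\dots<s_n$ be the points of the window where $T_n(z(s_i))=(-1)^i$. For a
polynomial $q$ of degree at most $n$, Lagrange interpolation gives $q(0)=\sum\lambda_iq(s_i)$,
where $\lambda_i=\prod_{m\ne i}s_m/(s_m-s_i)$ has sign $(-1)^i$. The choices $q=1$ and
$q=T_n(z(s))$ give $\sum\lambda_i=1$ and $\sum|\lambda_i|=1/\epsilon_n$. Form two normalized
spectra with weights proportional to $|\lambda_i|$, one on the even points and one on the odd
points. Then $q=Q_j$ gives
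$(1+\epsilon_n)\av{Q_j}_{\rm even}=(1-\epsilon_n)\av{Q_j}_{\rm odd}$ for all $j\le n$. The
amplitudes $A(1\pm\epsilon_n)$ cannot be distinguished, which proves Eq.~\ref{eq:cheb}.

The floor thus falls geometrically with the number of stops.

\subsection{Six Stops}

One further stop cancels the background and suppresses the solar term. Take $d=1.2$ km and the
single window from threshold to 3.75 MeV. Under (H2) the atmospheric phases lie in $[0.96,2.18]$,
so that $s\ge2/3$ and one can take $z=5-6s$. With $T_4(5)=4801$ and $\beta=23520/4801$, set
\[
g=1-\frac{(1+\beta s)\,T_4(5-6s)}{4801}
=15.062\,s^2-36.589\,s^3+33.106\,s^4-10.580\,s^5 .
\]
The value of $\beta$ removes the linear term, so $\sum j^2w_j=0$ and $B$ cancels exactly. The
identity $s^m=4^{1-m}\sum_{j=1}^m(-1)^{j+1}\binom{2m}{m-j}Q_j$ gives the weights:
\begin{equation}
\stheta\simeq1.0484D_1+0.4309D_2-0.0083D_3-0.1040D_4-0.0413D_5-1.4\cdot10^{-4}.
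\label{eq:six}
\end{equation}

On the atmospheric phases $|g-1|\le(1+\beta)/4801<0.00123$. The solar phases have $s\le0.00427$,
so the solar term lies between 0 and $2.8\cdot10^{-4}$. The constant in Eq.~\ref{eq:six} centres
this range. With unrounded weights the error is then at most $0.00123A+1.4\cdot10^{-4}$, less than
0.3\% of $A$, for every $\rho$ and with three flavours.

The best schedule in Eq.~\ref{eq:v}, for negligible background, is
$f_j\propto|w_j|L_j$~\cite{Elfving}. It gives $\sqrt v=\sum|w_j|L_j=3.07$ km. About 39\% of the
nominal spectrum lies below 3.75 MeV, and I take $p=1/3$ to leave a margin for the cut. With
$W=1.33$, Eq.~\ref{eq:sigma} gives $C_{\rm far}+C_{\rm near}=5.53$ km, or 0.92\% at 150 \kgy.

\subsection{Three Stops}
\label{sec:three}

If the background and the solar term (about 3\% of $A$) are subtracted using external information,
the stops $0,d,2d$ remove the response to first order. Let $\hat s$ be the nominal value of $s$ in
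a narrow window, and take
\[
g=1-(1-s/\hat s)^2,\qquad w_1=\frac{2\hat s-1}{\hat s^2},\qquad w_2=\frac1{4\hat s^2}.
\]
The relative bias is $-\av{(1-s/\hat s)^2}_{\rm atm}$. To leading order its size is
$(2\phi\cot\phi)^2\delta^2$, where $\delta$ is the rms relative deviation of the phase from its
nominal value. For the windows of Tab.~\ref{tab:bins} this is at most $4\delta^2$, or 0.16\% for
$\delta=2\%$.

With $f_1=f_2=1/2$ and negligible background, $v=2d^2/I$, where
$I=\hat s^4/[(2\hat s-1)^2+1/4]$. For $d=1.2$ km and $kE=3.15$ MeV/km, Tab.~\ref{tab:bins} gives
$\sum pI=0.44$, $\sum pI^2=0.27$ and $|W-A|\le1.25$. Then $C_{\rm far}=2.56$ km and
$C_{\rm near}=0.15$ km, or 0.45\% at 150 \kgy.

\section{Unknown Normalizations}
\label{sec:norm}

Hypothesis (H3) is demanding. Independent normalization errors of size $\delta_N$ at the six stops
shift Eq.~\ref{eq:six} by about $1.7\,\delta_N$, so a 0.3\% result needs
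$\delta_N\simeq1.5\cdot10^{-4}$. Daya Bay reached $1.3\cdot10^{-3}$ between different
detectors~\cite{DayaBay}. Frequent changes of position~\cite{Kopp} and symmetric
layouts~\cite{R2D2} have been proposed to cancel such errors. A spectral fit can also avoid them
when the response is known~\cite{HLSW}. Here it is shown that the normalizations and the response
can be unknown together.

Let $B=0$, and multiply all the rates at stop $j$ by an arbitrary unknown factor
$\alpha_j\ge\alpha_{\min}>0$. This factor absorbs the reactor power, the live time, the target mass
and the solid angle. The shape of the spectrum and the response are still taken to be the same at
all the stops. Let $P_{cj}$ be the average survival probability in window $c=1,2$ at stop $j$. The
ratio of the two expected counts, divided by its value at $L=0$, is $r_j=P_{1j}/P_{2j}$, which does
not depend on the $\alpha_j$.

Consider all phases with both signs and modulo $\pi$. Let $F$ be the set of allowed atmospheric
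phases of window 1, and $Z=[-\phi_s,\phi_s]$ its solar range. Let $X$ be the set of all the allowed
phases of window 2, including zero. Suppose that the sets of sums $F+X$ and $Z+X$ are disjoint.
This holds for $d=1.2$ km with the 10\% windows centred at 5 MeV ($c=1$) and 2.5 MeV ($c=2$).
Folded into $[0,\pi/2]$, the first set then lies in $[0.43,1.18]$ and the second in
$[0,0.08]\cup[1.28,\pi/2]$.

Choose a smooth even $g$ of period $\pi$, equal to 1 on $F+X$ and to 0 on $Z+X$. Its weights $w_j$
decrease faster than any power of $j$. \emph{Any two models allowed by (H1) and (H2), primed and
unprimed, satisfy}
\begin{equation}
A-A'=\sum_jw_jP_{2j}P'_{2j}\,(r'_j-r_j),\qquad\mbox{hence}\qquad
|A-A'|\le\sum_j|w_j|\,|r_j-r'_j| .
\label{eq:ratio}
\end{equation}

By Eq.~\ref{eq:P}, $P_{cj}=\int\cos2j\phi\,d\nu_c(\phi)$ for a symmetric probability measure
$\nu_c$. The measure $\nu_1$ has mass $A/2$ on $F$ and the rest on $Z$, while $\nu_2'$ is supported
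on $X$. The product $P_{1j}P'_{2j}$ corresponds to the convolution $\nu_1*\nu_2'$, which has mass
$A/2$ on $F+X$ and the rest on $Z+X$. Therefore
\[
\sum_jw_j(1-P_{1j}P'_{2j})=2\int g\,d(\nu_1*\nu_2')=A .
\]
Exchanging the two models and subtracting gives Eq.~\ref{eq:ratio}.

The ratios thus determine $A$ uniquely, and the error again falls as $N^{-1/2}$. To see this, assume
$\cos^2\theta_{12}\cos^2\theta_{13}\ge0.6$, so that $P\ge(2\cdot0.6-1)^2=1/25$. Let $\hat r_j$ be
the double ratio of the observed counts, clipped to $[1/25,25]$ and set to 1 if undefined. Let
$\xi_j$ be the sum of $|n/\mu-1|$ over its four counts $n$, whose means are $\mu$.

If $\xi_j\le1/2$, then $|\ln(\hat r_j/r_j)|\le2\xi_j$ and $|\hat r_j-r_j|\le100\,\xi_j$. If
$\xi_j>1/2$, the clipping gives the same bound. With the schedule of Sec.~\ref{sec:stat}, the mean
of $\xi_j$ is at most $\sum\mu^{-1/2}=O(j^2N^{-1/2})$. Now fit an allowed primed model by
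minimizing $\sum|w_j||\hat r_j-r_j'|$ to within $N^{-1/2}$. The true model is among the candidates,
so Eq.~\ref{eq:ratio} and the triangle inequality give
\[
|A'-A|\le2\sum_j|w_j|\,|\hat r_j-r_j|+N^{-1/2},
\]
whose mean is $O(N^{-1/2})$. The constant in this bound is very large. The argument proves that
free normalizations produce no floor, but it does not give a competitive sensitivity.

\section{Outlook}

Tab.~\ref{tab:final} collects the sensitivities. Its second exposure corresponds to ten years of a
10 kton detector at a plant with the power of Chooz.

\begin{table}[h]
\centering
\caption{Statistical errors on \stheta\ under (H1)--(H3), at 150 and 850 \kgy. The last column
excludes the small near-stop and matter corrections.}
\label{tab:final}
\begin{tabular}{lccl}
\hline
Layout & 150 & 850 & Error from spectrum and response\\
\hline
Near and far & & & $\ge1.2\%$ in the worst case\\
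Sum rule, no background & 0.69\% & 0.29\% & zero\\
Sum rule, unknown background & 0.83\% & 0.35\% & zero\\
Six stops, one window & 0.92\% & 0.39\% & $<0.3\%$ in the worst case\\
Three stops, external inputs & 0.45\% & 0.19\% & $\lesssim4\delta^2$\\
\hline
\end{tabular}
\end{table}

These figures can be compared with an experiment in which everything but $A$ is known. Neglecting
$\Delta m^2_{21}$, its Fisher information at distance $L$ is at most
$N\av{\sin^4kL}/[L^2(1-A)]$. Since $\sin^4x\le0.526\,x^2$ and $\av{k^2}\simeq0.73$ km$^{-2}$ for
the nominal spectrum, no choice of baselines gives an unbiased estimate better than 0.26\% at
150 \kgy. Eq.~\ref{eq:sens} is within a factor 2.7 of this limit.

Three remarks delimit what has been gained:
\begin{itemize}
\item The improvement is in the systematic error. The spectrum, the response, the background and
the other oscillation parameters drop out identically, where the studies of Tab.~\ref{tab:status}
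need a model or a fit for them.
\item No gain in statistical power is claimed. Scaled to 150 \kgy, the projections of
Tab.~\ref{tab:status} lie between about 0.6\% and 1\%, above the three-stop figure, but they
include detector effects that are absent here. The 1.2\% floor refers to a response known only to
10\%. With a trusted calibration, two stops remain the most efficient use of the events.
\item Tab.~\ref{tab:final} needs a stability between stops at the $10^{-4}$ level, and a movable
source or detector of very large size. Neither has been demonstrated. Sec.~\ref{sec:norm} removes
the requirement on the normalization in principle, and the smallest statistical cost of doing so
remains to be found.
\end{itemize}

\end{document}
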